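\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Failure of the $T1$ theorem when $p\neq2$: a short proof]{A short proof
that the $T1$ theorem for the Hilbert transform fails when $p\neq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero showed that for $1<p<\infty$,
$p\neq2$, the two-tailed $\mathcal{A}_p$ condition and the two $L^p$ testing
conditions do not imply the two weight norm inequality for the Hilbert
transform. We give a short self-contained proof. One measure is the
distribution of the random series $\sum\pm4^{-k^2}$, and the other is carried
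by its partial sums. For this pair the Hilbert kernel is a Haar kernel up to a
harmless error, and the norm inequality fails for $p>2$ because $N^{1/2}$
outgrows $N^{1/p}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ and $\omega$ be locally finite positive Borel measures on the
line, and let $H$ be the Hilbert transform. By the work of Lacey, Sawyer, Shen
and Uriarte-Tuero \cite{LaSaShUr} and Lacey \cite{Lac}, which confirmed a
conjecture of Nazarov, Treil and Volberg, boundedness of
$H_\sigma f\equiv H(f\sigma)$ from $L^2(\sigma)$ to $L^2(\omega)$ is decided by
a Muckenhoupt condition and by testing on intervals. Hyt\"onen \cite{Hyt}
extended this to measures with common point masses. For a general exponent
$1<p<\infty$, the corresponding hypotheses are the testing conditions
\begin{equation}\label{testing}
\int_I|H(\mathbf{1}_I\sigma)|^p\,d\omega\leq C|I|_\sigma
\quad\text{and}\quad
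\int_I|H(\mathbf{1}_I\omega)|^{p'}\,d\sigma\leq C|I|_\omega
\end{equation}
for all intervals $I$, and the two-tailed Muckenhoupt condition
\begin{equation}\label{Muck}
\mathcal{A}_p(\sigma,\omega)\equiv\sup_I
\left(\int_{\mathbb{R}}\frac{|I|^{p-1}\,d\omega(x)}{[|I|+\dist(x,I)]^p}\right)^{\frac1p}
\left(\int_{\mathbb{R}}\frac{|I|^{p'-1}\,d\sigma(x)}{[|I|+\dist(x,I)]^{p'}}\right)^{\frac1{p'}}
<\infty .
\end{equation}
Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero \cite{AlLuSaUr} found that these
are not sufficient for any $p\neq2$. Our aim is a simpler proof of their
theorem.

\begin{theorem}\label{main}
Let $1<p<\infty$, $p\neq2$. There are finite positive Borel measures $\sigma$
and $\omega$ on $\mathbb{R}$, with no common point masses, that satisfy
\eqref{testing} and \eqref{Muck}, while $H_\sigma$ is not bounded from
$L^p(\sigma)$ to $L^p(\omega)$. Moreover, \eqref{testing} holds with both
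integrals extended over $\mathbb{R}$.
\end{theorem}

The example in \cite{AlLuSaUr} adapts one of Lacey, Sawyer and Uriarte-Tuero
\cite{LaSaUr}. It pairs the middle-third Cantor measure $\omega$ with point
masses placed at the zeros of $H\omega$ in the gaps. For \eqref{testing} and
\eqref{Muck} it refers the reader to the $p=2$ arguments of \cite{LaSaUr},
which use self-similarity. Unboundedness is deduced from the failure of a
quadratic $\mathcal{A}_p$ condition of Hyt\"onen and Vuorinen, which is
necessary for the norm inequality.

From these papers we keep the idea of putting one point mass in each gap of a
Cantor set, the normalization of the masses, and the competition between
$\ell^2$ and $\ell^p$ sums over generations. What we change is the Cantor set,
which we make so thin that the masses can stay at the centers of the gaps. A
single pointwise estimate, Lemma \ref{kernel}, then replaces the zeros of
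$H\omega$, the self-similarity and the quadratic condition. The only outside
tool is Hardy's inequality.

\begin{remark}
The failure of scalar testing for $p\neq2$ was first discovered by Nazarov, for
Haar multipliers, in unpublished work. See Vuorinen \cite{Vuo}, who also shows
that the dyadic quadratic $A_p$ condition is stronger than the scalar one. A
counterexample with doubling measures, for a Riesz transform in the plane, is
constructed in \cite{AlLuSaUr2}. For positive results under quadratic
hypotheses, see \cite{SaWi}.
\end{remark}

\begin{remark}
It is a classical idea that on a sparse Cantor set the different scales of an
odd kernel are nearly orthogonal; see \cite[Section 6]{EiNaVo}. The kernel in
Lemma \ref{Hardy} is that of the Hilbert transform between complementary
half-lines, which is treated by means of Hardy inequalities in
\cite[Section 3]{Hyt}.
\end{remark}

We use the normalization $H\nu(x)\equiv\int\frac{d\nu(y)}{y-x}$. Every such
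integral in the proof converges absolutely, and truncations are discussed in
Remark \ref{trunc}. We write $|F|_\mu$ for $\mu(F)$, intervals are bounded, and
the constants implicit in $\lesssim$ depend only on $p$.

\section{Lacunary Cantor construction}

Fix $p>2$. For $k\geq0$ put $r_k\equiv4^{-k^2}$, so that
$\sum_{j>k}r_j\leq\frac43r_{k+1}\leq\frac13r_k$. Let
\[
\mathsf{E}\equiv\Big\{x=\sum_{j\geq0}\varepsilon_jr_j:\ \varepsilon_j=\pm1\Big\},
\]
and let $\omega$ be the distribution of $x$ when the signs are fair and
independent. If two sums $\pm r_0\pm r_1\pm\cdots$, finite or infinite, first
have opposite signs at the place $j$, then they differ by at least
$2r_j-\frac23r_j\geq r_j$. In particular $x\in\mathsf{E}$ determines its signs
$\varepsilon_j=\varepsilon_j(x)$, and $\omega$ has no point masses.

For $k\geq1$ let $x_k\equiv\sum_{j<k}\varepsilon_j(x)r_j$, and let $Z_k$ be the
set of all values of $x_k$. It consists of $2^k$ points that are at least
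$r_{k-1}$ apart. For $z\in Z_k$ set
\[
\mathsf{E}_z\equiv\{x\in\mathsf{E}:x_k=z\},\qquad
h_z\equiv\varepsilon_k\mathbf{1}_{\mathsf{E}_z}.
\]
Then $|\mathsf{E}_z|_\omega=2^{-k}$, $\int h_z\,d\omega=0$, and
\begin{equation}\label{dist}
\tfrac23r_k\leq|x-z|\leq\tfrac43r_k\quad\text{for }x\in\mathsf{E}_z,\qquad\quad
|x-z|\geq r_{k-1}\quad\text{for }x\in\mathsf{E}\setminus\mathsf{E}_z.
\end{equation}
Thus $\frac23r_k\leq\dist(z,\mathsf{E})\leq\frac43r_k$, so the sets $Z_k$ are
disjoint from $\mathsf{E}$ and from one another. Define
\[
\sigma\equiv\sum_{k\geq1}s_k\sum_{z\in Z_k}\delta_z,\qquad
s_k\equiv2^{-k}(2^kr_k)^{p'},\qquad
\varphi(z)\equiv\frac1{r_{k-1}}\quad\text{for }z\in Z_k.
\]
The rapid decay of $r_k$ gives
\begin{equation}\label{phi}
\int\varphi^{p'}d\sigma=\sum_{k\geq1}\Big(\frac{2^kr_k}{r_{k-1}}\Big)^{p'}
=\sum_{k\geq1}\big(4\cdot8^{-k}\big)^{p'}\leq1.
\end{equation}
Since $\varphi\geq1$, the measure $\sigma$ is finite.

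\begin{lemma}\label{kernel}
For $z\in Z_k$ and $x\in\mathsf{E}$,
\[
\left|\frac1{x-z}-\frac{h_z(x)}{r_k}\right|\leq\varphi(z).
\]
\end{lemma}

\begin{proof}
If $x\notin\mathsf{E}_z$, this follows from \eqref{dist}. If
$x\in\mathsf{E}_z$, then $|x-z-\varepsilon_kr_k|\leq\frac43r_{k+1}$, so the
left side equals
\[
\frac{|x-z-\varepsilon_kr_k|}{r_k|x-z|}\leq\frac{2r_{k+1}}{r_k^2}
=\frac1{8r_{k-1}}.\qedhere
\]
\end{proof}

Put $t_k\equiv s_k/r_k=(2^kr_k)^{p'-1}$. To $f\in L^p(\sigma)$ we associate the
functions $f_k(x)\equiv t_kf(x_k)$ on $\mathsf{E}$, for $k\geq1$. Since
$2^{-k}t_k^p=s_k$,
\begin{equation}\label{isometry}
\sum_{k\geq1}\int|f_k|^p\,d\omega=\int|f|^p\,d\sigma.
\end{equation}
Integrate Lemma \ref{kernel} against $f\,d\sigma$, and use H\"older's
inequality and \eqref{phi}. At every $x\in\mathsf{E}$ with
$\sum_k|f_k(x)|<\infty$, we find that the integral $H(f\sigma)(x)$ converges
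absolutely and
\begin{equation}\label{model}
\Big|H(f\sigma)(x)+\sum_{k\geq1}\varepsilon_k(x)f_k(x)\Big|
\leq\|f\|_{L^p(\sigma)}.
\end{equation}

\subsection{The testing and $\mathcal{A}_p$ conditions}

\emph{Forward testing.} Let $f=\mathbf{1}_I$. Each $f_k(x)$ is either $0$ or
$t_k$, and $t_{k+1}\leq2^{1-p'}t_k$. Hence the first nonzero term controls the
sum:
\[
\sum_kf_k(x)\lesssim\max_kf_k(x)\leq\Big(\sum_kf_k(x)^p\Big)^{\frac1p}.
\]
Now \eqref{model} and \eqref{isometry} give
$\int_{\mathbb{R}}|H(\mathbf{1}_I\sigma)|^p\,d\omega\lesssim|I|_\sigma$.

\medskip
The other two conditions both follow from the next lemma. We recall two
standard facts. Given $0\leq g\in L^{p'}(\omega)$, let $g^*$ be its decreasing
rearrangement on $(0,1)$, and let $G(t)\equiv\frac1t\int_0^tg^*$, which is
nonincreasing. Then
\begin{equation}\label{classical}
\int_Fg\,d\omega\leq tG(t)\quad\text{if }|F|_\omega=t>0,\qquad\quad
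\int_0^1G^{p'}dt\leq p^{p'}\int g^{p'}d\omega.
\end{equation}
The first is the basic property of rearrangements \cite[Chapter 2]{BeSh}, and
the second is Hardy's inequality \cite[Theorem 327]{HaLiPo}.

\begin{lemma}\label{Hardy}
For $c\in\mathbb{R}$ and $0\leq g\in L^{p'}(\omega)$, the function
\[
S_cg(z)\equiv\int\frac{g(x)}{|x-c|+|z-c|}\,d\omega(x)
\]
satisfies $\|S_cg\|_{L^{p'}(\sigma)}\lesssim\|g\|_{L^{p'}(\omega)}$, uniformly
in $c$.
\end{lemma}

\begin{proof}
At most one point $z$ of each $Z_k$ satisfies $|z-c|<\frac12r_{k-1}$. At this
point the kernel of $S_c$ is at most
$1/|x-z|\leq\varphi(z)+\mathbf{1}_{\mathsf{E}_z}(x)/r_k$, by Lemma
\ref{kernel}. At all other points of $Z_k$ it is at most $2\varphi(z)$. By
\eqref{phi}, the terms involving $\varphi$ contribute at most
$2\|g\|_{L^1(\omega)}\leq2\|g\|_{L^{p'}(\omega)}$ to the norm. What remains
lives on at most one point of each $Z_k$. By \eqref{classical}, the $p'$-th
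power of its norm is at most
\[
\sum_{k\geq1}s_k\Big(\frac{2^{-k}G(2^{-k})}{r_k}\Big)^{p'}
=\sum_{k\geq1}2^{-k}G(2^{-k})^{p'}
\leq2\int_0^1G^{p'}dt\lesssim\int g^{p'}d\omega.\qedhere
\]
\end{proof}

\emph{Backward testing.} Let $I$ have endpoints $a$ and $b$, and let
$z\in Z_k$. By Lemma \ref{kernel},
\[
|H(\mathbf{1}_I\omega)(z)|\leq\varphi(z)|I|_\omega
+\frac1{r_k}\Big|\int_Ih_z\,d\omega\Big|.
\]
The interval $[z-\frac43r_k,z+\frac43r_k]$ contains $\mathsf{E}_z$. If it
contains neither $a$ nor $b$, then it lies inside $I$ or outside $I$, and the
last integral vanishes. If it contains $c\in\{a,b\}$, then
$|x-c|+|z-c|\leq4r_k$ on $\mathsf{E}_z$, and the last term is at most
$4S_c\mathbf{1}_I(z)$. Therefore
\begin{equation}\label{back}
|H(\mathbf{1}_I\omega)|\leq|I|_\omega\,\varphi+4S_a\mathbf{1}_I+4S_b\mathbf{1}_I
\qquad\sigma\text{-a.e.}
\end{equation}
Since $|I|_\omega\leq1$, Lemma \ref{Hardy} and \eqref{phi} give
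$\int_{\mathbb{R}}|H(\mathbf{1}_I\omega)|^{p'}d\sigma\lesssim|I|_\omega$.

\medskip
\emph{The two-tailed $\mathcal{A}_p$ condition.} Let $c$ be the center of $I$,
and put $u(x)\equiv|I|+\dist(x,I)$. Then
\[
u(x)u(z)\geq|I|\big(|I|+\dist(x,I)+\dist(z,I)\big)\geq|I|\big(|x-c|+|z-c|\big).
\]
For $g=u^{1-p}$ this gives $S_cg(z)\geq\frac{|I|}{u(z)}\int u^{-p}d\omega$,
while $\int g^{p'}d\omega=\int u^{-p}d\omega$. So Lemma \ref{Hardy} yields
\[
|I|\Big(\int u^{-p}d\omega\Big)^{\frac1p}
\Big(\int u^{-p'}d\sigma\Big)^{\frac1{p'}}\lesssim1,
\]
which is \eqref{Muck}.

\subsection{Failure of the norm inequality}

Let $f=1/t_k$ on $Z_k$ for $1\leq k\leq N$, and $f=0$ elsewhere. Then $f_k=1$
for $k\leq N$ and $f_k=0$ for $k>N$, so $\|f\|_{L^p(\sigma)}=N^{1/p}$ by
\eqref{isometry}. The signs $\varepsilon_k$ are orthonormal for the probability
measure $\omega$, so \eqref{model} gives
\begin{equation}\label{lower}
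\|H(f\sigma)\|_{L^p(\omega)}\geq\|H(f\sigma)\|_{L^2(\omega)}
\geq\Big\|\sum_{k=1}^N\varepsilon_k\Big\|_{L^2(\omega)}-N^{\frac1p}
=\big(N^{\frac12-\frac1p}-1\big)\|f\|_{L^p(\sigma)}.
\end{equation}
Letting $N\to\infty$ proves Theorem \ref{main} for $p>2$.

Conditions \eqref{testing} and \eqref{Muck} are unchanged when
$(\sigma,\omega,p)$ is replaced by $(\omega,\sigma,p')$. The functions $f$ just
used have finite support, so
$\int H(f\sigma)\,g\,d\omega=-\int f\,H(g\omega)\,d\sigma$ for every
$g\in L^{p'}(\omega)$. Hence \eqref{lower} shows that $H_\omega$ is not bounded
from $L^{p'}(\omega)$ to $L^{p'}(\sigma)$. Every exponent in $(1,2)$ is such a
$p'$, and the proof of Theorem \ref{main} is complete.\qed

\begin{remark}\label{trunc}
The theorem also holds when the testing and norm inequalities are understood
uniformly over truncations. Indeed, let $K$ be an odd Borel function with
$|K(t)|\leq1/|t|$. The forward testing argument uses only the size of the
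kernel, so it applies to $K$. For backward testing, \eqref{dist} bounds
$|K(x-z)|$ by $\varphi(z)$ on $\mathsf{E}\setminus\mathsf{E}_z$ and by
$\frac3{2r_k}$ on $\mathsf{E}_z$. Also
$\int_{\mathsf{E}_z}K(x-z)\,d\omega(x)=0$, because
$\mathbf{1}_{\mathsf{E}_z}\omega$ is symmetric about $z$. So \eqref{back} holds
for $K$, with $6$ in place of $4$. Finally, each $f$ in \eqref{lower} is
supported at a positive distance from $\mathsf{E}$, so a fine enough truncation
does not change $H(f\sigma)$ on $\mathsf{E}$.
\end{remark}

\begin{remark}
The norm inequality even fails for a single function. For $n\geq1$ let
$B_n\subset\mathsf{E}$ be the set where $\varepsilon_{n-1}$ is the first
negative sign. These sets are disjoint, and $|B_n|_\omega=2^{-n}$. Choose
integers $N_n$ with $N_n^{p/2-1}\geq2^n$. Let $f(z)=N_n^{-1/p}/t_k$ if
$z\in Z_k$, $\mathsf{E}_z\subset B_n$ and $n\leq k<n+N_n$, and let $f=0$
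elsewhere. Then $\|f\|_{L^p(\sigma)}=1$ by \eqref{isometry}, and at each $x$
only finitely many $f_k(x)$ are nonzero. The signs $\varepsilon_k$ with
$k\geq n$ are independent of $B_n$, so
\[
\int\Big|\sum_k\varepsilon_kf_k\Big|^pd\omega
=\sum_{n\geq1}\frac1{N_n}\int_{B_n}\Big|\sum_{k=n}^{n+N_n-1}\varepsilon_k\Big|^pd\omega
\geq\sum_{n\geq1}2^{-n}N_n^{\frac p2-1}=\infty.
\]
By \eqref{model}, $\int|H(f\sigma)|^p\,d\omega=\infty$. In the dual direction,
$g\mapsto H(g\omega)(z)$ is continuous on $L^{p'}(\omega)$ for each atom $z$ of
$\sigma$. The closed graph theorem therefore provides $g\in L^{p'}(\omega)$
with $\int|H(g\omega)|^{p'}d\sigma=\infty$.
\end{remark}

\end{document}
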